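\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{caution}[theorem]{Caution}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\hA}{\widehat{\mathcal{A}}}
\newcommand{\id}{\mathrm{id}}
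\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\Free}{Free}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Relatively exact 2-categories and Serre subcategories]{Relatively exact 2-categories, t-structures and Serre subcategories}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Relatively exact 2-categories were introduced by Nakaoka as a setting for the homological algebra of symmetric categorical groups. We determine all of them in terms of ordinary abelian categories. They are classified by an abelian category $\cA$, a left exact functor $\cA\to\Ind(\cA)$ and a cohomology class of degree three. The strictly commutative ones are exactly the 2-categories of two-term complexes in an abelian category with homology in a Serre subcategory. We deduce the latter from a theorem valid in all dimensions: every small pretriangulated dg category with a bounded t-structure is of the form $D^b_{\cA}(\cB)$ for a Serre subcategory $\cA$ of an abelian category $\cB$, and the $\infty$-category of all such dg categories is a localization of the category of pairs $(\cA,\cB)$. In particular, the theorem of the heart for dg categories follows from Quillen's localization theorem.
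\end{abstract}

\maketitle

\section{Introduction}

In the 1970s, P. Deligne showed that strictly commutative Picard stacks are the same as two-term complexes of abelian sheaves \cite{De}, and Ho\`ang Xu\^an S\'{\i}nh classified categorical groups by a group, a module and a cohomology class of degree three \cite{Si}. Each of these theorems expresses a 2-dimensional object through 1-dimensional data. In 2008, H. Nakaoka \cite{Na} and M. Dupont \cite{Du} axiomatized the properties of the 2-category $\mathrm{SCG}$ of symmetric categorical groups, and arrived at 2-dimensional analogues of abelian categories. Nakaoka called them relatively exact 2-categories, and constructed the long cohomology sequence from his axioms. It is then natural to ask what the models of these axioms are.

Some answers are known. Dupont showed that the discrete objects form an abelian category, and asked which abelian categories occur (see \cite{Pi}). G. Stefanich \cite{St} defined abelian $(n,1)$-categories for all $n$, constructed their derived $\infty$-categories, and embedded them into modules over ring spectra. For the dg version, see N. Mochizuki \cite{Mo} and M. Plogmann \cite{Pl}. By these results, a relatively exact 2-category is the part in degrees $0$ and $1$ of a stable $\infty$-category with a t-structure. This describes a 2-dimensional object through an $\infty$-dimensional one. In this paper we describe it through ordinary abelian categories, by proving analogues of the theorems of S\'{\i}nh and Deligne.

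\medskip
\begin{center}
\begin{tabular}{|c|c|c|}\hline
& categorical group & relatively exact 2-category\\\hline
invariants & $(\pi_0,\pi_1,k)$ & $(\cA,G,\kappa)$\\\hline
strictly commutative case & two-term complex & Serre subcategory $\cA\subset\cB$\\\hline
\end{tabular}
\end{center}
\medskip

In section \ref{Prelim}, we collect the facts on t-structures which we use. In section \ref{Derived}, we recall the derived category of a relatively exact 2-category $\bS$, and show that it is a dg category exactly when the $\Hom$-categories of $\bS$ are strictly commutative.

In section \ref{Serre}, we work in all dimensions at once. For a Serre subcategory $\cA$ of an abelian category $\cB$, the bounded complexes with homology in $\cA$ form a dg category $D^b_{\cA}(\cB)$, which has a bounded t-structure with heart $\cA$. We show that this classical example is the general case (Theorem \ref{SerreThm}):

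{\rm (1)} Every small pretriangulated dg category with a bounded t-structure is t-exactly equivalent to some $D^b_{\cA}(\cB)$, which moreover is admissible in $D^b(\cB)$.

{\rm (2)} The $\infty$-category of these dg categories is a localization of the category of pairs $(\cA,\cB)$.\\
This is an analogue of the theorem of Kan and Thurston \cite{KT}, by which every connected homotopy type comes from a group with a perfect normal subgroup. The proof iterates the gluing of t-structures of \cite{BBD}. For dg categories, it reduces the theorem of the heart \cite{Ne,Ba} and the vanishing theorems of \cite{AGH} to earlier theorems on abelian categories.

In section \ref{Class}, we attach to a bounded t-structure with heart $\cA$ a left exact functor $G:\cA\to\Ind(\cA)$ and a class $\kappa\in\Ext^3(G,I)$. Here $I$ is the inclusion, and $\Ext$ is taken in the abelian category of all functors $\cA\to\Ind(\cA)$. In section \ref{Structure}, we prove the main theorem (Theorem \ref{Main}): the triples $(\cA,G,\kappa)$ classify small relatively exact 2-categories, and the strictly commutative ones are those which come from Serre subcategories. We need no projective or injective objects, no base field and no finiteness condition.

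The closest precedents of the classification are the classification of categorical rings by the third Mac Lane cohomology (Jibladze and Pirashvili \cite{JP2}), and the parametrization of first order deformations of t-structures over a field by Hochschild cohomology (Genovese, Lowen, Symons and Van den Bergh \cite{GLSV}). In the latter the coefficients are fixed in advance. Here $G$ is recovered from the 2-category, and every $G$ occurs.

\section{Preliminaries}\label{Prelim}

\paragraph{Definitions in a stable $\infty$-category}\quad\\

\begin{notation}
We use the language of \cite{HA}, and write compositions in the usual order. A {\it t-category} is a small stable $\infty$-category $\cC$ with a bounded t-structure. We use homological indexing, and the following notation.\\
$\cC^{\heartsuit}$, $\pi_n$: the heart, and the homotopy objects with values in it.\\
$\cC_{[0,1]}$: the full subcategory $\cC_{\ge0}\cap\cC_{\le1}$.\\
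$\Map$, $\map$: the mapping space and spectrum. We put $\Ext^n=\pi_{-n}\map$.\\
$\mathcal{X}*\mathcal{Y}$: the objects $E$ in a fiber sequence $X\to E\to Y$ with $X\in\mathcal{X}$, $Y\in\mathcal{Y}$.

The letter $k$ denotes a commutative regular noetherian ring of finite dimension, for example $\mathbb{Z}$ or a field. Thus $\Perf(k)$ is a t-category whose heart consists of the finitely generated modules. A t-category is {\it $k$-linear} if it is given the structure of a $\Perf(k)$-module.
\end{notation}

A t-category $\cC$ is idempotent complete, and $\Ind(\cC)$ has the t-structure $(\Ind(\cC_{\ge0}),\Ind(\cC_{\le0}))$, whose truncations commute with filtered colimits \cite[\S2]{AGH}. By \cite{Co}, $k$-linear t-categories are the same as small pretriangulated dg categories over $k$ with a bounded t-structure. Smallness refers to a fixed universe. Large examples such as $\mathrm{SCG}$ are included by enlarging it.

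\begin{proposition}[{\cite[1.2.4, 1.3.13]{BBD}}]\label{Heart}
Let $\cA$ be a full additive subcategory of a stable $\infty$-category $\cC$, which generates $\cC$ as a stable subcategory. Assume that $\cA$ is closed under extensions, that $\Ext^{n}(\cA,\cA)=0$ for $n<0$, and that the cofiber of every morphism of $\cA$ lies in $\cA[1]*\cA$. Then $\cA$ is the heart of a bounded t-structure on $\cC$.
\end{proposition}

\begin{proposition}[{\cite[1.4.10]{BBD}}]\label{Gluing}
Let $i:\cC\to\cE$ and $j^*:\cE\to\cQ$ be exact functors. Assume that $i$ is fully faithful with adjoints $i^*\dashv i\dashv i^!$, that $j^*$ has fully faithful left and right adjoints, and that the kernel of $j^*$ is the image of $i$. Then t-structures on $\cC$ and $\cQ$ define a t-structure on $\cE$ by
\begin{align*}
\cE_{\ge0}&=\{X\mid i^*X\in\cC_{\ge0},\ j^*X\in\cQ_{\ge0}\},\\
\cE_{\le0}&=\{X\mid i^!X\in\cC_{\le0},\ j^*X\in\cQ_{\le0}\}.
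\end{align*}
\end{proposition}

The next lemma is the standard filtration of an algebra with one attached cell.

\begin{lemma}\label{Cell}
Let $\cV$ be a presentable stable monoidal $\infty$-category whose product preserves colimits in each variable, and let $\kappa:N\to\mathbf{1}$ be a morphism. There is an algebra $T$ in $\cV$ with the following properties.\\
{\rm (1)} For any algebra $T'$, the space of algebra maps $T\to T'$ is the space of nullhomotopies of $N\to\mathbf{1}\to T'$.\\
{\rm (2)} $T=\colim_mT_m$, where $T_0=\mathbf{1}$ and $T_m/T_{m-1}\simeq(N[1])^{\otimes m}$. The universal nullhomotopy identifies $T_1$ with $\cofib(\kappa)$.\\
The same holds for $\mathbb{E}_2$-algebras in spectra, with the $m$-th extended power of $N[1]$ in place of the tensor power.
\end{lemma}
\begin{proof}
Let $T$ be the pushout of the algebra maps $\mathbf{1}\leftarrow\Free(N)\to\mathbf{1}$ given by $\kappa$ and $0$. Then (1) holds. Form the same pushout in $\mathbb{N}$-filtered objects, with $N$ placed in filtration $1$. The colimit and the associated graded are monoidal and preserve colimits, so they preserve this construction. The colimit is $T$. In the associated graded, $\kappa$ becomes zero because its source and target have different weights. So the associated graded is the free algebra on $N[1]$ in weight $1$, which gives (2).
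\end{proof}

\paragraph{Properties of derived categories}\quad\\

An {\it exact $\infty$-category} \cite{Ba} is an additive $\infty$-category with subcategories of cofibrations and fibrations, subject to three conditions.

{\rm (E1)} Each $0\to X$ is a cofibration, and each $X\to0$ is a fibration.

{\rm (E2)} Pushouts of cofibrations exist and are cofibrations, and dually for fibrations.

{\rm (E3)} A square is a pushout of a cofibration along a fibration if and only if it is a pullback of a cofibration along a fibration, with the two cofibrations as opposite sides.

\begin{proposition}[{\cite[Theorem 1 and the discussion after it]{Kl}}]\label{Hull}
A small exact $\infty$-category $\cE$ has a fully faithful embedding into a stable $\infty$-category $D^b(\cE)$, which preserves and reflects exact sequences, and whose image is closed under extensions. For any stable $\cC$, restriction is an equivalence between the $\infty$-categories of exact functors $D^b(\cE)\to\cC$ and $\cE\to\cC$.
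\end{proposition}

In particular $\cE$ generates $D^b(\cE)$ as a stable subcategory. For an abelian category $\cA$ we get the usual $D^b(\cA)$, and for its split exact structure we get the $\infty$-category $K^b(\cA)$ of bounded complexes \cite{BCKW}. So any t-category has a t-exact {\it realization functor} $D^b(\cC^{\heartsuit})\to\cC$. We say that $\cC$ is {\it of derived type} if this is an equivalence.

\begin{proposition}[{\cite[3.1.16, 3.1.17]{BBD}}]\label{Real}
On objects of the heart, the realization functor is bijective on $\Ext^n$ for $n\le1$ and injective on $\Ext^2$. It is an equivalence if and only if every $\xi\in\Ext_{\cC}^n(X,Y)$, with $X,Y\in\cC^{\heartsuit}$ and $n\ge1$, is killed by an epimorphism $P\to X$ in $\cC^{\heartsuit}$.
\end{proposition}

\begin{corollary}\label{Cover}
Assume that for every $K\in\cC_{\ge0}$ there is a morphism $P\to K$ with $P\in\cC^{\heartsuit}$ which is an epimorphism on $\pi_0$. Then $\cC$ is of derived type.
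\end{corollary}
\begin{proof}
For $\xi:X\to Y[n]$ with $n\ge1$, the fiber $K$ of $\xi$ lies in $\cC_{\ge0}$, and $\pi_0K\to X$ is an epimorphism. So $P\to K\to X$ is an epimorphism which kills $\xi$.
\end{proof}

\begin{remark}\label{Linear}
$\Perf(k)$ is $K^b$ of the category $\mathrm{proj}(k)$ of finitely generated projective modules. By Proposition \ref{Hull} applied in each variable, a $k$-linear structure is the same as an action of $\mathrm{proj}(k)$, additive in $\mathrm{proj}(k)$, by exact functors. These functors are t-exact. For the same reason, such an action on $D^b(\cB)$, and the equivariance of a t-exact functor out of $D^b(\cB)$, are equivalent to their restrictions to $\cB$, where they mean $k$-linearity in the ordinary sense. Thus the realization functor of a $k$-linear t-category is $k$-linear, and $D^b$ identifies the $(2,1)$-category of small $k$-linear abelian categories and exact functors with the $\infty$-category of $k$-linear t-categories of derived type and t-exact functors.
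\end{remark}

\section{Derived category of a relatively exact 2-category}\label{Derived}

\paragraph{Relatively exact 2-category}\quad\\

We regard a 2-category whose 2-cells are invertible as an $\infty$-category with 1-truncated mapping spaces. Thus limits are bilimits, and equivalences are biequivalences. A 1-cell $f$ is {\it faithful} (resp. {\it cofaithful}) if $\Map(W,f)$ (resp. $\Map(f,W)$) is a faithful functor for every $W$.

\begin{definition}
A 2-category $\bS$ with invertible 2-cells is {\it relatively exact} if it satisfies the following conditions.

{\rm (A)} $\bS$ has finite products and coproducts, and its homotopy category is additive.

{\rm (B1)} Every 1-cell has a kernel and a cokernel.

{\rm (B2)} Every faithful 1-cell is the kernel of its cokernel.

{\rm (B3)} Every cofaithful 1-cell is the cokernel of its kernel.\\
A pseudofunctor is {\it exact} if it preserves finite products, kernels and cokernels.
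\end{definition}

\begin{remark}
This is \cite[Definition 3.7]{Na}, without the strict normalizations of zero cells in \cite[Definition 3.1]{Na}, which are not invariant under biequivalence. It is also the case $n=2$ of the abelian $(n,1)$-categories of \cite{St}. By (A), each $\Map(X,Y)$ is a symmetric categorical group, in an essentially unique way compatible with composition. In particular, faithfulness and cofaithfulness mean injectivity on the groups $\pi_1\Map$ based at $0$. Kernels are always faithful, and cokernels are always cofaithful.
\end{remark}

An object $X$ is {\it discrete} if $\pi_1\Map(W,X)=0$ for all $W$. We write $\cA_{\bS}$ for the full subcategory of discrete objects. The following proposition is essentially known (\cite{St}; see also \cite[\S5]{Pl}). We include a proof of the form which we need.

\begin{proposition}\label{Embed}
{\rm (1)} For any t-category $\cC$, the 2-category $\cC_{[0,1]}$ is relatively exact, and its discrete objects are those of $\cC^{\heartsuit}$.\\
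{\rm (2)} For any small relatively exact $\bS$, there is a t-category $D^b(\bS)$ with $D^b(\bS)_{[0,1]}=\bS$.\\
{\rm (3)} For any t-category $\cC$, restriction is an equivalence between the $\infty$-categories of t-exact functors $D^b(\bS)\to\cC$ and of exact pseudofunctors $\bS\to\cC_{[0,1]}$.
\end{proposition}
\begin{proof}
(1) For $W,X\in\cC_{[0,1]}$, the space $\Map(W,X)$ is 1-truncated with $\pi_1=\Hom(\pi_0W,\pi_1X)$. So $X$ is discrete iff $\pi_1X=0$, a 1-cell $f$ is faithful iff $\pi_1f$ is a monomorphism, and $f$ is cofaithful iff $\pi_0f$ is an epimorphism. We have $\Ker(f)=\tau_{\ge0}\fib(f)$ and $\Cok(f)=\tau_{\le1}\cofib(f)$. If $f$ is faithful, then $\cofib(f)$ already lies in $\cC_{[0,1]}$, which gives (B2). Condition (B3) is dual.

(2) We first show that the faithful and the cofaithful 1-cells make $\bS$ an exact $\infty$-category. Condition (E1) is clear. The pullback $P$ of $f:X\to Z$ and $g:Y\to Z$ is the kernel of $(f,-g):X\oplus Y\to Z$. If $g$ is faithful, so is $P\to X$. Assume that $f$ is cofaithful. Then so is $(f,-g)$, and the square is also a pushout by (B3). Hence
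\[ \pi_1\Map(Z,W)=\pi_1\Map(X,W)\times_{\pi_1\Map(P,W)}\pi_1\Map(Y,W). \]
If $\alpha\in\pi_1\Map(Y,W)$ vanishes on $P$, then $(0,\alpha)$ is an element of this group which vanishes on $X$, so $\alpha=0$. Thus $P\to Y$ is cofaithful (cf. \cite[Proposition 3.32]{Na}). Together with the dual statements, this gives (E2) and (E3). Let $D^b(\bS)$ be as in Proposition \ref{Hull}.

Put $\Omega X=\Ker(0\to X)$ and $\Sigma X=\Cok(X\to0)$, computed in $\bS$. Since $\Map(W,\Omega X)=\pi_1\Map(W,X)$, the object $\Omega X$ is discrete, and it is zero iff $X$ is discrete. If $Y$ is discrete, then $Y\to0$ is faithful. So $Y\simeq\Omega\Sigma Y$ by (B2), and $\Sigma Y=Y[1]$ in $D^b(\bS)$.

For any $X$, the counit $u:\Sigma\Omega X\to X$ therefore induces an equivalence $\Omega u$, and is faithful. So $u$ is the kernel of its cokernel $X\to X_0$. The 1-cell $\Omega X\to\Omega X_0$ is a pullback of $0\to\Sigma\Omega X$, hence cofaithful. It is also zero, since its composite with $\Omega u$ is zero. Thus $0\to\Omega X_0$ is cofaithful, and (B3) gives $\Omega X_0\simeq\Sigma\Omega\Omega X_0=0$. So $X_0$ is discrete. Since $\bS$ is closed under extensions in $D^b(\bS)$, we obtain
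\[ \bS=\cA_{\bS}[1]*\cA_{\bS}. \]
Now $\cA_{\bS}$ has no negative $\Ext$, is closed under extensions, and generates $D^b(\bS)$. Its morphisms are faithful, so their cofibers lie in $\bS$. Thus Proposition \ref{Heart} gives (2).

(3) An exact pseudofunctor preserves faithful and cofaithful 1-cells, pushouts, pullbacks and discrete objects. So it extends to $D^b(\bS)$ by Proposition \ref{Hull}, and the extension preserves hearts, i.e. is t-exact. Conversely, a t-exact functor restricts to an exact pseudofunctor by the formulas in (1).
\end{proof}

\paragraph{Strict commutativity}\quad\\

\begin{definition}
$\bS$ is {\it strictly commutative} if, for every 1-cell $f:X\to Y$, the symmetry $\gamma_{f,f}:f\otimes f\Rightarrow f\otimes f$ of the symmetric categorical group $\Map(X,Y)$ is the identity.
\end{definition}

As an element of $\pi_1\map(X,Y)$, the symmetry $\gamma_{f,f}$ is $\eta\cdot f$, where $\eta$ is the Hopf element in the first homotopy group of the sphere spectrum $\mathbb{S}$ (see \cite{JO}). For strictification results of the following kind for additive track theories, see \cite{BP}.

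\begin{proposition}\label{Strict}
A small relatively exact $\bS$ is strictly commutative if and only if $D^b(\bS)$ admits a $\mathbb{Z}$-linear structure.
\end{proposition}
\begin{proof}
In the $\mathbb{Z}$-linear case, the mapping spectra are $\mathbb{Z}$-modules, so $\eta$ acts by zero.

Conversely, let $\cV$ be the monoidal $\infty$-category of colimit preserving endofunctors of $\Ind D^b(\bS)$, and let $Z$ be the $\mathbb{E}_2$-ring of endomorphisms of its unit. By \cite[4.8.5.11, 4.8.5.16]{HA}, an $\mathbb{E}_2$-map $\mathbb{Z}\to Z$ gives a colimit preserving monoidal functor $\Mod_{\mathbb{Z}}\to\cV$. This restricts to an action of $\Perf(\mathbb{Z})$ on the compact objects $D^b(\bS)$. So it suffices to construct such a map.

By Proposition \ref{Embed} (3), $\Omega^{\infty}Z$ is the groupoid of pseudonatural transformations $\id_{\bS}\to\id_{\bS}$ and modifications. So $\tau_{\ge0}Z$ is 1-truncated, and an element of $\pi_1Z$ is determined by its components. The components of $\eta\cdot1$ are $\gamma_{\id_X,\id_X}$, hence $\eta\cdot1=0$. Let $T$ be the $\mathbb{E}_2$-ring given by Lemma \ref{Cell} for $\eta:\mathbb{S}[1]\to\mathbb{S}$. We get an $\mathbb{E}_2$-map $T\to\tau_{\ge0}Z$, which factors through $\tau_{\le1}T$. Since $T/T_1$ is 4-connective and $T_1=\cofib(\eta)$, we have $\pi_0T=\mathbb{Z}$ and $\pi_1T=0$. Thus $\tau_{\le1}T$ is the discrete ring $\mathbb{Z}$.
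\end{proof}

\section{Existence of Serre embeddings}\label{Serre}

In this section, $\bT_k$ denotes the $\infty$-category of $k$-linear t-categories and $k$-linear t-exact functors. A {\it Serre pair} $(\cA,\cB)$ is a small $k$-linear abelian category $\cB$ with a full subcategory $\cA\ni0$ closed under subobjects, quotients and extensions. Serre pairs form a $(2,1)$-category $\bP_k$, whose 1-cells are the $k$-linear exact functors $\cB\to\cB'$ which send $\cA$ into $\cA'$. We have a functor
\[ \bP_k\longrightarrow\bT_k,\qquad(\cA,\cB)\longmapsto D^b_{\cA}(\cB)=\{X\in D^b(\cB)\mid\pi_nX\in\cA\ \text{for all}\ n\}. \]
Let $W$ be the class of 1-cells which it inverts. Explicitly, $F\in W$ iff $F:\cA\to\cA'$ is essentially surjective and $\Ext^n_{\cB}(X,Y)\to\Ext^n_{\cB'}(FX,FY)$ is bijective for all $n$ and all $X,Y\in\cA$.

\begin{theorem}\label{SerreThm}
{\rm (1)} For any $k$-linear t-category $\cC$, there are a Serre pair $(\cA,\cB)$ and a $k$-linear t-exact equivalence
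\[ \cC\simeq D^b_{\cA}(\cB). \]
The pair can be chosen so that $D^b_{\cA}(\cB)\subset D^b(\cB)$ has a left and a right adjoint, and so that $\cB$ is noetherian if $\cC^{\heartsuit}$ is.\\
{\rm (2)} The induced functor $\bP_k[W^{-1}]\to\bT_k$ is an equivalence of $\infty$-categories.
\end{theorem}

We prove this theorem after two lemmas.

\begin{definition}
A {\it Serre embedding} is a fully faithful morphism $i:\cC\to\cE$ in $\bT_k$ such that $i(\cC^{\heartsuit})$ is a Serre subcategory of $\cE^{\heartsuit}$. It is {\it admissible} if it has a left and a right adjoint.
\end{definition}

Since the t-structures are bounded, the image of a Serre embedding consists of all objects whose homotopy objects lie in $i(\cC^{\heartsuit})$. Composites of (admissible) Serre embeddings are again such. The following lemma is a form of the one-point extension of representation theory. Its point is that $P$ lies in the heart, although $fV$ need not.

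\begin{lemma}\label{OnePoint}
Let $f:\cQ\to\cC$ be a $k$-linear exact functor between $k$-linear t-categories, with $f(\cQ_{\ge0})\subset\cC_{\ge0}$. Let $\cC_f=\Fun([1],\cC)\times_{\cC}\cQ$ be the $k$-linear stable $\infty$-category of triples
\[ (X,V,\varphi),\qquad X\in\cC,\quad V\in\cQ,\quad\varphi:X\to fV. \]
{\rm (1)} $\cC_f$ has a bounded t-structure, in which a triple is $\ge0$ iff $X$ and $V$ are $\ge0$, and is $\le0$ iff $\fib(\varphi)$ and $V$ are $\le0$.\\
{\rm (2)} The functor $i(X)=(X,0,0)$ is an admissible Serre embedding.\\
{\rm (3)} For $V\in\cQ^{\heartsuit}$, the object $P=(fV,V,\id)$ lies in the heart, and the projection $P\to i(fV)$ is an epimorphism on $\pi_0$.\\
{\rm (4)} If $\cC^{\heartsuit}$ and $\cQ^{\heartsuit}$ are noetherian, so is $\cC_f^{\heartsuit}$.
\end{lemma}
\begin{proof}
The functor $i$ is fully faithful, with adjoints $i^*(X,V,\varphi)=X$ and $i^!(X,V,\varphi)=\fib(\varphi)$. Its image is the kernel of $j^*(X,V,\varphi)=V$, and $j^*$ has the fully faithful adjoints $V\mapsto(0,V,0)$ and $V\mapsto(fV,V,\id)$. So Proposition \ref{Gluing} gives the t-structure in (1), which is bounded by its description. Both $i$ and $j^*$ are t-exact. Thus $i(\cC^{\heartsuit})$ is the kernel of an exact functor $\cC_f^{\heartsuit}\to\cQ^{\heartsuit}$, which gives (2).

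In (3), we have $P\ge0$ since $fV\ge0$, and $P\le0$ since $\fib(\id)=0$. The fiber of the projection is $(0,V,0)$, which is $\ge0$. So the projection is an epimorphism on $\pi_0$.

For (4), let $Y_1\subset Y_2\subset\cdots$ be subobjects of $Y$. There is $m$ such that $j^*Y_n=j^*Y_m$ for $n\ge m$. Then the $Y_n/Y_m$ lie in $i(\cC^{\heartsuit})$, and by adjunction form a chain of subobjects of $\pi_0i^!(Y/Y_m)$. This chain is stationary.
\end{proof}

\begin{lemma}\label{Diagram}
Let $J$ be a small poset and $\cC:J\to\bT_k$ a diagram. There is a morphism of diagrams $\cC\to\cE$ such that, for every $a\in J$, the functor $\cC(a)\to\cE(a)$ is an admissible Serre embedding and $\cE(a)$ is of derived type. If $\cC(a)^{\heartsuit}$ is noetherian, so is $\cE(a)^{\heartsuit}$.
\end{lemma}
\begin{proof}
First fix $a\in J$ and $K\in\cC(a)_{\ge0}$. Let $\cQ$ be the left Kan extension of $\Perf(k)$ along $\{a\}\subset J$, in $k$-linear stable $\infty$-categories. Thus $\cQ(b)=\Perf(k)$ for $b\ge a$, and $\cQ(b)=0$ otherwise. The functor $-\otimes K:\Perf(k)\to\cC(a)$ extends to a natural transformation $f:\cQ\to\cC$. Each $f_b$ preserves objects $\ge0$, because $\Perf(k)_{\ge0}$ is generated by $k$ under finite colimits and retracts. Put $\cC^+(b)=\cC(b)_{f_b}$. This is functorial in $b$, and the transition functors are t-exact by Lemma \ref{OnePoint} (1). So we get a morphism $\cC\to\cC^+$ of diagrams in $\bT_k$, which consists of admissible Serre embeddings. By Lemma \ref{OnePoint} (3) with $V=k$, the image of $K$ in $\cC^+(a)$ is {\it covered}: it receives a morphism from an object of the heart which is an epimorphism on $\pi_0$. Any t-exact functor preserves covered objects.

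Next consider a well-ordered chain $(\cC_{\alpha})$ of admissible Serre embeddings. Its union is a $k$-linear t-category, and each $\cC_{\alpha}$ is Serre embedded in it, since any short exact sequence lies in one stage. This embedding is admissible. Indeed any object lies in some $\cC_{\beta}$ with $\beta\ge\alpha$, and its reflection and coreflection in $\cC_{\alpha}$ remain such in the union, by full faithfulness. Subobjects of an object of $\cC_{\alpha}^{\heartsuit}$ lie in $\cC_{\alpha}^{\heartsuit}$, so noetherianity also passes to the union.

Now well-order the pairs $(a,K)$ with $K\in\cC(a)_{\ge0}$. Apply the first construction successively to the images of these objects, taking unions at limit ordinals. We obtain $\cC\to\cC^{(1)}$ such that every object of every $\cC(a)_{\ge0}$ is covered in $\cC^{(1)}(a)$. Repeat this to get $\cC^{(1)}\to\cC^{(2)}\to\cdots$, and let $\cE$ be the union. Every object of $\cE(a)_{\ge0}$ lies in some $\cC^{(n)}(a)_{\ge0}$, so it is covered. By Corollary \ref{Cover}, $\cE(a)$ is of derived type.
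\end{proof}

\begin{proof}[Proof of Theorem \ref{SerreThm}]
(1) Apply Lemma \ref{Diagram} with $J$ a point. Put $\cB=\cE^{\heartsuit}$, and let $\cA$ be the image of $\cC^{\heartsuit}$.

(2) By \cite[Theorem 3.8]{MG}, $\bP_k[W^{-1}]$ is the $\infty$-category associated to the simplicial space $n\mapsto|\Fun([n],\bP_k)^W|$. Here the superscript means that we keep only the natural transformations with components in $W$, and $|-|$ is the geometric realization. So it suffices to show that $|\Fun([n],\bP_k)^W|\to\Map([n],\bT_k)$ is an equivalence for each $n$. Since the target is a space, this follows from the next claim.

\begin{claim}
The fiber $\cF$ of $\Fun([n],\bP_k)^W\to\Map([n],\bT_k)$ over any $\cC:[n]\to\bT_k$ is weakly contractible.
\end{claim}

By Remark \ref{Linear}, $\bP_k$ is equivalent to the full subcategory of $\Fun([1],\bT_k)$ of Serre embeddings whose target is of derived type. So $\cF$ is the full subcategory of $\Fun([n],\bT_k)_{\cC/}$ of those $\cC\to\cE$ whose components are such embeddings. It is nonempty by Lemma \ref{Diagram}.

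By subdivision, any map from a sphere to $|\cF|$ is represented by a functor $p:J\to\cF$ from a finite poset. Let $J^{\triangleleft}$ be $J$ with a least element adjoined. Then $p$ is a diagram $\cE:J^{\triangleleft}\times[n]\to\bT_k$, whose value at the least element is $\cC$. Apply Lemma \ref{Diagram} to get $\cE\to\cE'$. For each $a\in J^{\triangleleft}$, the composite $\cC\to\cE(a,-)\to\cE'(a,-)$ is an object of $\cF$. We obtain a functor $p':J^{\triangleleft}\to\cF$ and a natural transformation $p\to p'|_J$. Since $|J^{\triangleleft}|$ is contractible, $|p|$ is nullhomotopic. This proves the claim.
\end{proof}

Taking $k=\mathbb{Z}$ and passing to homotopy categories, we get the following.

\begin{corollary}
A small triangulated category with a bounded t-structure has a dg enhancement if and only if it is t-exactly equivalent to $D^b_{\cA}(\cB)$, for a Serre subcategory $\cA$ of an abelian category $\cB$.
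\end{corollary}

\begin{corollary}\label{Invariant}
Let $E$ be a functor from small idempotent complete $k$-linear stable $\infty$-categories to spectra, which sends semiorthogonal decompositions to direct sums. Write $E(\cB)=E(D^b(\cB))$ for abelian $\cB$. Let $\cC$ be a $k$-linear t-category.\\
{\rm (1)} $E(\cC)$ is a direct summand of $E(\cB)$ for an abelian category $\cB$, which is noetherian if $\cC^{\heartsuit}$ is.\\
{\rm (2)} If $E(\cA)\to E(\cB)\to E(\cB/\cA)$ is a fiber sequence for every Serre pair, then $E(\cC^{\heartsuit})\to E(\cC)$ is an equivalence.
\end{corollary}
\begin{proof}
Take $(\cA,\cB)$ as in Theorem \ref{SerreThm} (1). We have $D^b(\cB)/D^b_{\cA}(\cB)\simeq D^b(\cB/\cA)$ by \cite[Theorem 3.2]{Mi}. By admissibility, $E(\cC)\to E(\cB)\to E(\cB/\cA)$ is a split fiber sequence. Both assertions follow.
\end{proof}

\begin{remark}
For connective $K$-theory, the assumption in (2) is Quillen's localization theorem \cite{Qu}, combined with the Gillet--Waldhausen theorem. The conclusion is the theorem of the heart of Neeman and Barwick \cite{Ne,Ba}. For nonconnective $K$-theory, Schlichting \cite{Sch} proved that $K_{-1}(\cB)=0$, and that all negative $K$-groups of $\cB$ vanish if $\cB$ is noetherian. So (1) gives the same statements for $\cC$, which are due to Antieau, Gepner and Heller \cite{AGH}. Here only the proofs are new, and they apply only to dg categories, whereas \cite{Ba} and \cite{AGH} treat all stable $\infty$-categories.
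\end{remark}

\section{Definition of the characteristic class}\label{Class}

\begin{caution}
From now on, no linear structure is assumed unless it is mentioned.
\end{caution}

\paragraph{Lemmas on derived functors}\quad\\

\begin{notation}
We fix a small abelian category $\cA$, and put $\hA=\Ind(\cA)$ and $\cD=\Ind D^b(\cA)$. Thus $\hA=\cD^{\heartsuit}$ is the category of left exact functors $\cA^{\mathrm{op}}\to\mathrm{Ab}$. We write $I:\cA\to\hA$ for the inclusion. We write $\cV$ for the monoidal $\infty$-category of colimit preserving endofunctors of $\cD$, and put
\[ \cV_{\le n}=\{H\in\cV\mid H(\cA)\subset\cD_{\le n}\}. \]
\end{notation}

The subcategory $\cV_{\le n}$ is closed under extensions and filtered colimits. Since $\cD_{\le0}$ is generated by $\cA$ under negative shifts, extensions and filtered colimits, we have $\cV_{\le m}\circ\cV_{\le n}\subset\cV_{\le m+n}$. For $H\in\cV_{\le n}$, the functor $\pi_nH|_{\cA}:\cA\to\hA$ is left exact.

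\begin{definition}
For a left exact functor $G:\cA\to\hA$, we put
\[ H^n(\cA;G)=\Ext^n_{\Fun(\cA,\hA)}(G,I), \]
where $\Fun(\cA,\hA)$ is the abelian category of all functors, additive or not.
\end{definition}

This follows the description of Mac Lane cohomology in \cite{JP1}. For versions of it for abelian categories, see \cite{KL}.

\begin{lemma}\label{ExtLemma}
$H^n(\cA;G)=\pi_0\Map_{\Fun(\cA,\cD)}(G,I[n])$.
\end{lemma}
\begin{proof}
Any $K\in\cD_{\ge0}$ is a filtered colimit of objects represented by complexes in $\cA$ concentrated in degrees $\ge0$. The sum of their terms of degree $0$ lies in $\hA$, and maps to $K$ epimorphically on $\pi_0$. By Corollary \ref{Cover}, in a larger universe, the bounded part of $\cD$ is $D^b(\hA)$. So the right hand side can be computed in $\Fun(\cA,D(\hA))$, which is $D(\Fun(\cA,\hA))$ by the rectification of diagrams \cite[1.3.4.25]{HA}.
\end{proof}

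The functor in the next lemma is Deligne's right derived functor.

\begin{lemma}\label{RG}
For any left exact $G:\cA\to\hA$, there are $RG\in\cV$ and a morphism $G\to RG|_{\cA}$ with the following properties.\\
{\rm (1)} $\Map_{\cV}(RG,H)\simeq\Map_{\Fun(\cA,\cD)}(G,H|_{\cA})$ for every $H\in\cV$.\\
{\rm (2)} $RG\in\cV_{\le0}$ and $G\cong\pi_0RG|_{\cA}$.\\
{\rm (3)} If $H\in\cV_{\le0}$ and a morphism $RG\to H$ induces $G\cong\pi_0H|_{\cA}$, then its cofiber lies in $\cV_{\le-1}$.
\end{lemma}
\begin{proof}
Since $G$ is additive, it extends to a colimit preserving functor $\widetilde{G}:\Ind K^b(\cA)\to\cD$. By \cite[Theorem I.3.3]{NS}, the quotient functor $q:\Ind K^b(\cA)\to\cD$ has a colimit preserving right adjoint $r$, and $rqX$ is the filtered colimit of $X^{\bullet}$ over the quasi-isomorphisms $X\to X^{\bullet}$ in $K^b(\cA)$. Put $RG=\widetilde{G}r$. Then
\[ \Map(\widetilde{G}r,H)\simeq\Map(\widetilde{G},Hq)\simeq\Map(G,H|_{\cA}) \]
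by adjunction and Proposition \ref{Hull}, which is (1).

Let $X\in\cA$. By truncation, the finite resolutions $0\to X\to X^0\to X^1\to\cdots$ are cofinal among these quasi-isomorphisms. So
\begin{equation}\label{Formula}
\pi_{-n}RG(X)=\colim H^n(G(X^0)\to G(X^1)\to\cdots),
\end{equation}
a filtered colimit over such resolutions. Since $G$ is left exact, (2) follows.

Let $Q$ be the cofiber in (3). The long exact sequence shows that $Q\in\cV_{\le0}$, and that $\pi_0Q|_{\cA}$ is a subfunctor of $\pi_{-1}RG|_{\cA}$. Let $w:Y\to\pi_0Q(X)$ be a morphism with $X,Y\in\cA$. Since $Y$ is compact in $\hA$, the composite $Y\to\pi_{-1}RG(X)$ factors through one term $\pi_{-1}\widetilde{G}(X^{\bullet})$ of \eqref{Formula}. The projection $X^{\bullet}\to X^0$ represents the monomorphism $X\to X^0$ in $D^b(\cA)$, and $\pi_{-1}\widetilde{G}(X^0)=0$. Hence $w$ becomes zero in $\pi_{-1}RG(X^0)$. On the other hand
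\[ \pi_0Q(X)\longrightarrow\pi_0Q(X^0)\longrightarrow\pi_{-1}RG(X^0) \]
is a monomorphism, because $\pi_0Q|_{\cA}$ is left exact. So $w=0$, and thus $\pi_0Q(X)=0$.
\end{proof}

\paragraph{Definition of the class}\quad\\

Let $\bT(\cA)$ be the $\infty$-category of t-categories with an identification of the heart with $\cA$, and of t-exact functors compatible with it. Through the realization functors, it is a full subcategory of the $\infty$-category of stable $\infty$-categories under $D^b(\cA)$. Let $\mathbf{C}(\cA)$ be the full subcategory of $\Fun(\cA,\cD)_{/I[3]}$ of the morphisms $\kappa:G\to I[3]$ with $G:\cA\to\hA$ left exact.

For $\cC\in\bT(\cA)$, the realization functor extends to $\rho:\cD\to\Ind(\cC)$, whose right adjoint $\rho^r$ preserves colimits. So the monad $T_{\cC}=\rho^r\rho$ is an algebra in $\cV$. Put $N_{\cC}=\fib(\id\to T_{\cC})$. For $X,Y\in\cA$ we have a fiber sequence
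\[ \map_{\cD}(X,N_{\cC}Y)\longrightarrow\map_{\cD}(X,Y)\longrightarrow\map_{\cC}(X,Y). \]
By Proposition \ref{Real}, the first term has no homotopy in degrees $\ge-2$. Hence $N_{\cC}\in\cV_{\le-3}$.

\begin{definition}
We put $G_{\cC}=\pi_{-3}N_{\cC}|_{\cA}\cong\pi_{-2}T_{\cC}|_{\cA}$. The {\it characteristic class} of $\cC$ is the composite
\[ \kappa_{\cC}:G_{\cC}=\tau_{\ge0}(N_{\cC}[3]|_{\cA})\longrightarrow N_{\cC}[3]|_{\cA}\longrightarrow I[3]. \]
This defines a functor $\chi:\bT(\cA)\to\mathbf{C}(\cA)$ with $\chi(\cC)=(G_{\cC},\kappa_{\cC})$.
\end{definition}

\begin{lemma}\label{Sheaf}
For $Y\in\cA$, the object $G_{\cC}(Y)$ is the left exact functor associated to the additive functor $\Ext^2_{\cC}(-,Y):\cA^{\mathrm{op}}\to\mathrm{Ab}$.
\end{lemma}
\begin{proof}
Passing to the associated left exact functor is exact, preserves colimits, and annihilates a functor if each of its elements is killed by an epimorphism in $\cA$. We show that it inverts $\pi_0\map(-,Z)\to\Hom(-,\pi_0Z)$ for every $Z\in\cD$. The lemma is the case $Z=T_{\cC}Y[2]$.

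By taking filtered colimits, we may assume that $Z$ is a bounded complex in $\cA$. After an epimorphism onto $X$, a morphism $X\to\pi_0Z$ lifts to the cycles of $Z$. This treats the cokernel. After an epimorphism, a morphism $X\to Z$ in $D^b(\cA)$ is represented by a morphism to the cycles. If it is zero on $\pi_0$, it lands in the boundaries, and becomes nullhomotopic after a further epimorphism. This treats the kernel.
\end{proof}

\paragraph{Realization of a given class}\quad\\

We realize $(G,\kappa)$ by freely adjoining a nullhomotopy of $\kappa$ to $D^b(\cA)$. For related constructions of t-structures in $K$-theory, see \cite{BL} and \cite{Ef}.

\begin{proposition}\label{Adjoint}
The functor $\chi$ has a fully faithful left adjoint $L$. For every $\cC\in\bT(\cA)$, the counit induces an equivalence $(L\chi\cC)_{[0,1]}\to\cC_{[0,1]}$.
\end{proposition}
\begin{proof}
\underline{Construction.} Let $(G,\kappa)\in\mathbf{C}(\cA)$ and put $N=RG[-3]$. By Lemma \ref{RG} (1), $\kappa$ is the same as a morphism $N\to\id$ in $\cV$. Let $T$ be the algebra given by Lemma \ref{Cell}. Since $N[1]\in\cV_{\le-2}$, we have $T_m/T_{m-1}\in\cV_{\le-2m}$, and thus
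\begin{equation}\label{Bounds}
T/\id\in\cV_{\le-2},\qquad T/T_1\in\cV_{\le-4}.
\end{equation}
Let $F:\cD\to\Mod_T(\cD)$ be the free module functor. Its right adjoint is conservative and preserves colimits, so $F(\cA)$ is a set of compact generators of the stable $\infty$-category $\Mod_T(\cD)$. Let $\cC_{\kappa}$ be the stable subcategory generated by $F(\cA)$.

We have $\map(FX,FY)=\map(X,TY)$. By \eqref{Bounds}, $F$ is bijective on $\Ext^n$ between objects of $\cA$ for all $n\le1$. So $F(\cA)$ has no negative $\Ext$ and is closed under extensions. Each of its morphisms comes from $\cA$, so has its cofiber in $F(\cA)[1]*F(\cA)$. By Proposition \ref{Heart}, $\cC_{\kappa}$ is an object of $\bT(\cA)$. It is idempotent complete, hence $\Ind(\cC_{\kappa})=\Mod_T(\cD)$ and $T_{\cC_{\kappa}}=T$.

The universal nullhomotopy gives a morphism $N\to N_{\cC_{\kappa}}$ over $\id$, with
\begin{equation}\label{Five}
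\cofib(N\to N_{\cC_{\kappa}})=(T/T_1)[-1]\in\cV_{\le-5}.
\end{equation}
So it induces an equivalence $(G,\kappa)\to\chi(\cC_{\kappa})$.

\underline{Adjointness.} Let $\cC\in\bT(\cA)$. A morphism $\cC_{\kappa}\to\cC$ is the same as a colimit preserving functor $\Mod_T(\cD)\to\Ind(\cC)$ under $\cD$. Passing to right adjoints, this is a lift of $\rho^r$ to $\Mod_T(\cD)$. Note that any lift preserves limits and colimits, so has a left adjoint. A lift is an action of $T$ on $\rho^r$, that is, an algebra map $T\to T_{\cC}$ \cite[\S4.7.3]{HA}. By Lemma \ref{Cell} (1), this is a lift of $N\to\id$ to $N_{\cC}$. By Lemma \ref{RG} (1), this is a lift of $\kappa$ to $N_{\cC}[3]|_{\cA}$. Since $G$ takes values in $\cD_{\ge0}$, it is finally a lift of $\kappa$ to $\tau_{\ge0}(N_{\cC}[3]|_{\cA})=G_{\cC}$. Each step is an equivalence of spaces, natural in $\cC$. So
\[ \Map_{\bT(\cA)}(\cC_{\kappa},\cC)\simeq\Map_{\mathbf{C}(\cA)}((G,\kappa),\chi\cC). \]
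Thus $L(G,\kappa)=\cC_{\kappa}$ defines a left adjoint. Its unit is the equivalence obtained from \eqref{Five}, so $L$ is fully faithful.

\underline{The counit.} Let $(G,\kappa)=\chi\cC$, and let $\varepsilon:\cC_{\kappa}\to\cC$ be the counit. The composite $N\to N_{\cC_{\kappa}}\to N_{\cC}$ induces the identity of $G$ on $\pi_{-3}$. By Lemma \ref{RG} (3), its cofiber lies in $\cV_{\le-4}$. By \eqref{Five}, the cofiber of $N_{\cC_{\kappa}}\to N_{\cC}$ also lies in $\cV_{\le-4}$, and so the cofiber of $T\to T_{\cC}$ lies in $\cV_{\le-3}$. Hence, for $X,Y\in\cA$, the cofiber of
\[ \map_{\cC_{\kappa}}(X,Y)\longrightarrow\map_{\cC}(\varepsilon X,\varepsilon Y) \]
has homotopy only in degrees $\le-3$. For $X,Y\in\cA[1]*\cA$, it therefore has homotopy only in degrees $\le-2$. So $\varepsilon$ is fully faithful on $(\cC_{\kappa})_{[0,1]}$, and is bijective on $\Ext^1$ between its objects. Every object of $\cC_{[0,1]}$ is an extension of an object of $\cA$ by an object of $\cA[1]$, so it lies in the image.
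\end{proof}

\section{Structure of a relatively exact 2-category}\label{Structure}

\paragraph{The main theorem}\quad\\

\begin{definition}
For a small relatively exact $\bS$, we write $(G_{\bS},\kappa_{\bS})=\chi(D^b(\bS))$. By Lemma \ref{ExtLemma}, $\kappa_{\bS}$ defines an element of $H^3(\cA_{\bS};G_{\bS})$. Two triples $(\cA,G,\kappa)$ and $(\cA',G',\kappa')$ are {\it equivalent} if there are an equivalence $\cA\simeq\cA'$ and, over it, an isomorphism $G\cong G'$ which identifies the classes of $\kappa$ and $\kappa'$.
\end{definition}

\begin{remark}\label{Intrinsic}
For a t-category $\cC$ and $X,Y\in\cC^{\heartsuit}$, the group $\Ext^2_{\cC}(X,Y)$ classifies the fiber sequences $Y[1]\to E\to X$. These are exactly the extensions $\Sigma Y\to E\to X$ in $\cC_{[0,1]}$ in the sense of \cite[\S6]{Na}: the first 1-cell is the kernel of the second, and the second is the cokernel of the first. So, by Lemma \ref{Sheaf}, $G_{\bS}(Y)$ is the left exact functor associated to the group of extensions of $X$ by $\Sigma Y$ in $\bS$, as a functor of $X$.
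\end{remark}

\begin{definition}
For a Serre subcategory $\cA$ of an abelian category $\cB$, we put $\Pic_{\cA}(\cB)=D^b_{\cA}(\cB)_{[0,1]}$. Its 0-cells are represented by the morphisms $X_1\to X_0$ of $\cB$ which become invertible in $\cB/\cA$.
\end{definition}

When $\cA=\cB$ is the category of abelian sheaves on a site, this is the 2-category of Picard stacks of \cite{De}. We now come to the main theorem.

\begin{theorem}\label{Main}
{\rm (1)} The assignment $\bS\mapsto(\cA_{\bS},G_{\bS},\kappa_{\bS})$ is a bijection from biequivalence classes of small relatively exact 2-categories to equivalence classes of triples $(\cA,G,\kappa)$, where

{\rm (a)} $\cA$ is a small abelian category,

{\rm (b)} $G:\cA\to\Ind(\cA)$ is a left exact functor,

{\rm (c)} $\kappa\in H^3(\cA;G)$.\\
More precisely, let $\mathbf{R}(\cA)$ be the $\infty$-category of small relatively exact 2-categories with an identification $\cA_{\bS}\simeq\cA$, and of exact pseudofunctors compatible with it. Then $\bS\mapsto(G_{\bS},\kappa_{\bS})$ is an equivalence $\mathbf{R}(\cA)\simeq\mathbf{C}(\cA)$.\\
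{\rm (2)} A small relatively exact 2-category $\bS$ is strictly commutative if and only if it is biequivalent to $\Pic_{\cA}(\cB)$, for a Serre subcategory $\cA$ of a small abelian category $\cB$. In this case $\cA\simeq\cA_{\bS}$.
\end{theorem}
\begin{proof}
(1) We first show the following.

\begin{claim}
For a morphism $\Phi:\cC\to\cC'$ in $\bT(\cA)$, the restriction $\Phi_{[0,1]}:\cC_{[0,1]}\to\cC'_{[0,1]}$ is an equivalence if and only if $\chi(\Phi)$ is.
\end{claim}

If $\Phi_{[0,1]}$ is an equivalence, then $\Phi$ is bijective on $\Ext^2$ between objects of $\cA$, by Remark \ref{Intrinsic}. By Lemma \ref{Sheaf}, $G_{\cC}\to G_{\cC'}$ is an isomorphism, so $\chi(\Phi)$ is an equivalence. Conversely, if $\chi(\Phi)$ is an equivalence, so is $L\chi(\Phi)$. Then $\Phi_{[0,1]}$ is an equivalence by Proposition \ref{Adjoint} and the naturality of the counit. This proves the claim.

By Propositions \ref{Embed} and \ref{Adjoint}, the functors
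\[ (-)_{[0,1]}:\bT(\cA)\longrightarrow\mathbf{R}(\cA)\qquad\text{and}\qquad\chi:\bT(\cA)\longrightarrow\mathbf{C}(\cA) \]
have the fully faithful left adjoints $D^b$ and $L$. The image of a fully faithful left adjoint consists of the objects $\cC$ such that $\Map(\cC,-)$ inverts every morphism which the right adjoint inverts. By the claim, $D^b$ and $L$ have the same image. Hence $\chi\circ D^b:\mathbf{R}(\cA)\to\mathbf{C}(\cA)$ is an equivalence.

By Lemma \ref{ExtLemma}, the equivalence classes of objects of $\mathbf{C}(\cA)$ are the isomorphism classes of pairs $(G,\kappa)$ with $\kappa\in H^3(\cA;G)$. All the constructions are compatible with equivalences of abelian categories. So we obtain the bijection by forgetting the identification $\cA_{\bS}\simeq\cA$.

(2) If $\bS$ is strictly commutative, then $D^b(\bS)$ has a $\mathbb{Z}$-linear structure by Proposition \ref{Strict}. By Theorem \ref{SerreThm}, it is t-exactly equivalent to some $D^b_{\cA}(\cB)$. Taking the parts in degrees $0$ and $1$, we get $\bS\simeq\Pic_{\cA}(\cB)$. Conversely, $\Pic_{\cA}(\cB)$ is relatively exact with discrete objects $\cA$, by Proposition \ref{Embed} (1). It is strictly commutative because the mapping spectra of $D^b(\cB)$ are $\mathbb{Z}$-modules.
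\end{proof}

\paragraph{Exact pseudofunctors and examples}\quad\\

\begin{corollary}
Let $\bS,\bS'\in\mathbf{R}(\cA)$. A natural transformation $\alpha:G_{\bS}\to G_{\bS'}$ is induced by a morphism $\bS\to\bS'$ of $\mathbf{R}(\cA)$ if and only if $\alpha^*\kappa_{\bS'}=\kappa_{\bS}$ in $H^3(\cA;G_{\bS})$. In this case, the equivalence classes of such morphisms form a torsor under $H^2(\cA;G_{\bS})$.
\end{corollary}
\begin{proof}
By Theorem \ref{Main}, $\Map(\bS,\bS')$ is the fiber over $\kappa_{\bS}$ of the map from the set $\Hom(G_{\bS},G_{\bS'})$ to the space $\Map(G_{\bS},I[3])$. This space has $\pi_0=H^3(\cA;G_{\bS})$ and $\pi_1=H^2(\cA;G_{\bS})$.
\end{proof}

\begin{example}
{\rm (1)} The triple $(\cA,0,0)$ corresponds to $\Pic_{\cA}(\cA)$, which is the initial object of $\mathbf{R}(\cA)$.

{\rm (2)} For $\mathrm{SCG}$ we have $\cA=\mathrm{Ab}$. By \cite{Si}, the extensions of $X$ by $\Sigma Y$ are classified by $\Hom(X,{}_2Y)$, where ${}_2Y=\{y\in Y\mid 2y=0\}$. So $G(Y)={}_2Y$. Since $\mathrm{SCG}$ is not strictly commutative, it is not of the form $\Pic_{\cA}(\cB)$.

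{\rm (3)} Let $\cA$ be the category of finite dimensional $\mathbb{F}_p$-vector spaces. Any left exact $G$ is a direct sum of copies of $I$, and $\Ext^3(I,I)=0$ by \cite{FLS}. So $H^3(\cA;G)=0$. Thus, for each cardinal $d$, there is exactly one relatively exact 2-category with these discrete objects and $\dim G(\mathbb{F}_p)=d$, up to biequivalence, and there are no others.
\end{example}

\end{document}
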